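# A short proof of Parlier's bound on curves with bounded intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parlier bounded the number of multicurves of length at most $L$ with at most $K$ self-intersections on a hyperbolic surface by an explicit polynomial in $L$ times an exponential in $\sqrt K$. We give a short proof that treats closed surfaces and surfaces with boundary together. It uses no hyperbolic trigonometry, no area estimates and no auxiliary surface. It also halves the degree of the polynomial and removes the exponential dependence on the inverse of the systole.

## 1. Introduction

Let $X$ be a compact, connected, oriented hyperbolic surface, either closed or with geodesic boundary. Let $s$ be its systole, the length of a shortest closed geodesic, boundary components included. Put $q=|\chi(X)|$ and

$$
n=\begin{cases} q & \text{if } \partial X\neq\emptyset,\\ q+1 & \text{if } X \text{ is closed.}\end{cases}
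$$

A *multicurve* $\Gamma$ is a finite set of primitive oriented closed geodesics, none of which is a boundary component or the reverse of another. We view $\Gamma$ as a map from a union of circles to $X$, and call the points of these circles *times*. A *self-intersection* is an unordered pair of distinct times with the same image. Since geodesics are in minimal position, the number of self-intersections is $\frac12 i(\Gamma,\Gamma)$.

Let $N_X(L,K)$ be the number of multicurves of total length at most $L$ with at most $K$ self-intersections. This is the setting of [P]. (Compactness is implicit there: the proof uses the maximum of the distance to the boundary.)

### Previous results

For fixed $K$, Birman and Series [BS] showed that the number of closed geodesics grows polynomially in $L$. Mirzakhani [Mi] found the asymptotics for simple geodesics. Sapir [S] gave bounds in which $K$ may grow with $L$. For $K=\varepsilon L^2$, Torkaman [T] bounded the exponential growth rate by $O(\sqrt\varepsilon\log\frac1\varepsilon)$. The best general bound is the following, and we know of no proof other than the original one.

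**Theorem (Parlier [P, Theorems 1.1 and 1.2]).** *For all $L>0$ and $K\ge0$,*

$$
N_X(L,K)\le (CL+4)^{12n}\,e^{2\pi\sqrt{nK}},
$$

*where*

$$
C=\frac{e^{4\pi q/s}}{2s}\ \text{ if } \partial X\ne\emptyset,
\qquad
C=\frac{5}{s'^{\,2}}\,e^{(16q+4\pi(q+1))/s'}\ \text{ if } X \text{ is closed.}
$$

*Here $s'=\min\{s,\,2\pi\sinh r_0\}$ and $r_0=\frac12\operatorname{arcsinh}(2/\sqrt3)$.*

### What is new

We prove a stronger statement by a shorter argument.

**Theorem 1.** *For all $L>0$ and $K\geq 0$,*

$$
N_X(L,K)\le \Big(1+\frac{4L}{s}\Big)^{6n}\,e^{2\pi\sqrt{nK}}.
$$

This implies both cases of Parlier's theorem. Indeed $C\ge 1/(2s)$, using $s'\le s$ and $s'<10$ in the closed case. Hence

$$
1+\frac{4L}{s}\le 1+8CL\le (CL+4)^2 .
$$

For surfaces with boundary, the proof in [P] pushes curves onto a spine. It needs a length distortion lemma from [BP], an area bound on the distance to the boundary, and a comparison of metric and combinatorial lengths. For closed surfaces it removes a disc, builds a new hyperbolic surface with boundary, and transfers the curves to it. That reduction takes a theorem of Yamada and five further lemmas of hyperbolic geometry.

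We leave the curves and the metric as they are, and record how the geodesics cross a Delaunay triangulation. There are three gains.

* All the geometric estimates just listed are replaced by one observation: a geodesic needs length at least $s/2$ to return to a shortest path (Lemma 2).
* Self-intersections are found inside finite strips of cells, rather than from the ends of a tree. So the closed case needs no separate argument.
* It is enough to record the left turns (Lemma 3). The code of a multicurve is then a list of $6n$ finite sets of integers. This halves the degree and removes the separate count of edge weights.

We keep Parlier's idea of ordering strands by their futures and charging inversions to self-intersections, and the classical partition estimate that he uses. A similar ordering appears in [T]. The decoding in Lemma 3 is a variant of the Gessel–Reutenauer bijection [GR], or of the inverse Burrows–Wheeler transform (see [CDP]). The observation about shortest paths is folklore, and minimizing properties of Delaunay edges are used to bound crossings in [DKT]. All these steps are proved below. Beyond textbook facts about geodesics, we quote only the existence of the Delaunay decomposition, which [P] also uses.

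## 2. The triangulation

If $X$ has boundary, put $B=\partial X$. If $X$ is closed, let $B$ be a single point lying on none of the countably many closed geodesics. In both cases every multicurve is disjoint from $B$, and $\chi(X\setminus B)=-n$.

The universal cover $\widetilde X$ is a convex subset of $\mathbb H^2$. Call the components of the preimage of $B$ *sites*. They are points or complete geodesic lines.

**The Delaunay decomposition** ([NP] or [D] for points; [U] or [Mo, §2] for lines). *For each point of $\widetilde X$ with $d\geq3$ nearest sites, join cyclically consecutive nearest sites by shortest segments. If the sites are points, these segments bound a convex $d$-gon. If the sites are lines, the segments and arcs of the sites bound a right-angled $2d$-gon. These polygons tile $\widetilde X$ and descend to a finite cell decomposition of $X$.*

In each polygon of $X$ with $d>3$, join one of its sites to the $d-3$ non-adjacent ones by shortest segments. This cuts $X$ into triangles or right-angled hexagons, which we call *cells*. A cell has three *corners*, which are vertices or arcs of $\partial X$, and three *sides* joining them. The sides are glued in pairs to form *edges*. By construction:

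$(\ast)$ *The two sites joined by a lifted edge are both nearest sites of some point of $\widetilde X$.*

If there are $F$ cells and $E$ edges, then $3F=2E$ and $F-E=\chi(X\setminus B)=-n$. So there are $3n$ edges.

**Lemma 2.** *A primitive closed geodesic $\gamma$ disjoint from $B$ crosses each edge at most $4\ell(\gamma)/s$ times.*

*Proof.* First let $\sigma$ be a shortest path from a point of $X$ to $B$. It is transverse to $\gamma$, because $\gamma$ misses $B$. Let $\alpha$ be the arc of $\gamma$ from one time at which it meets $\sigma$ to the next (all of $\gamma$ if there is just one such time). Let $\beta$ be the possibly constant subarc of $\sigma$ with the same endpoints.

Distinct geodesic arcs are not homotopic relative to their endpoints, so the loop $\alpha\beta^{-1}$ is not contractible. Since $\beta$ is minimizing,

$$
s\le \ell(\alpha)+\ell(\beta)\le 2\ell(\alpha).
$$

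Hence $\gamma$ meets $\sigma$ at most $2\ell(\gamma)/s$ times. Equivalently, at most $2\ell(\gamma)/s$ lifts of $\gamma$ meet a given lift of $\sigma$.

Now fix a lifted edge, joining sites $b$ and $b'$, and take a point as in $(\ast)$. The shortest segments from this point to $b$ and to $b'$ are lifts of shortest paths to $B$. A lift of $\gamma$ that crosses the edge misses $b$ and $b'$, so it separates them. It therefore meets one of the two segments, and there are at most $4\ell(\gamma)/s$ such lifts. ∎

## 3. The code

A *door* is an edge together with a direction of crossing. There are $6n$ doors. A geodesic that passes through a door $e$ enters a cell and leaves by one of the other two sides. It *turns left* if it goes around the corner at the left end of $e$, which is then also at the left end of the exit door. Otherwise it *turns right*. Call the two possible exit doors $\lambda e$ and $\rho e$ respectively. A turn can be traced backwards, so $\lambda$ and $\rho$ are permutations of the doors.

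Fix a multicurve $\Gamma$. A *passage* is a time at which $\Gamma$ goes through a door. Its *itinerary* is the infinite sequence of left and right turns that follow it.

Different passages through the same door have different itineraries. Otherwise two distinct lifts would start from the same lifted edge and cross the same cells forever, whereas distinct lifts of closed geodesics are never asymptotic.

Label the passages through $e$ as $(e,1),(e,2),\dots$ in lexicographic order of their itineraries, with left before right. Define

$$
A_e=\{\,i : \Gamma \text{ reaches the passage } (e,i) \text{ by a left turn}\,\}.
$$

**Lemma 3.** *The $6n$ sets $A_e$ determine $\Gamma$.*

*Proof.* Among the passages through $e$, those about to turn left come first, and there are $|A_{\lambda e}|$ of them. Moving on to the next passage deletes the first letter of the itinerary. This preserves the order among those that turn left, and also among those that turn right. Therefore:

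* if $i$ is the $k$-th smallest element of $A_{\lambda e}$, the passage $(\lambda e,i)$ is preceded by $(e,k)$;
* if $i$ is the $k$-th smallest positive integer outside $A_{\rho e}$, the passage $(\rho e,i)$, when it exists, is preceded by $(e,\,|A_{\lambda e}|+k)$.

Since $\lambda$ and $\rho$ are permutations, exactly one rule applies to each passage. The rules involve only the sets. So from any $(e,i)$ with $i\in A_e$ we can follow $\Gamma$ backwards until we return to $(e,i)$. This gives the cyclic sequence of doors of that component, hence its free homotopy class, hence the oriented geodesic.

Every component is found in this way. Indeed, a closed curve that only turns right circles one component of $B$, so it is contractible or homotopic into $\partial X$. ∎

An *inversion* of a finite set $A$ of positive integers is a pair of positive integers $j<i$ with $j\notin A$ and $i\in A$. Write $\operatorname{inv}A$ for the number of inversions.

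**Lemma 4.** *$\Gamma$ has at least $\sum_e \operatorname{inv}A_e$ self-intersections.*

*Proof.* Let $j<i$ be an inversion of $A_e$. Let $u$ and $v$ be the strands of $\Gamma$ through the passages $(e,i)$ and $(e,j)$. They enter the cell just before $e$ by different sides: $u$ from the left, since $i\in A_e$, and $v$ from the right, since $j\notin A_e$. They then pass through the same doors until their itineraries first differ. There $u$ turns right and $v$ turns left, since $j<i$.

Glue copies of the cells they visit into a strip, from the cell where they merge to the cell where they part. The strip is a disc, and the ends of $u$ and $v$ alternate on its boundary. So $u$ and $v$ meet in the strip, giving a self-intersection of $\Gamma$.

This self-intersection determines $e$ and the pair $j<i$. Start in the cell containing it (if it lies on an edge, the cell that both strands are leaving). Follow both strands backwards to the first cell that they entered by different sides, which may be the starting cell. They leave that cell by the passages $(e,i)$ and $(e,j)$. So different inversions give different self-intersections. ∎

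## 4. The count

**Lemma 5.** *For $t>0$ and each integer $m\ge0$, summing over $m$-element sets of positive integers,*

$$
\sum_{|A|=m} e^{-t\operatorname{inv}A}\le e^{\pi^2/(6t)} .
$$

*Proof.* Let $g_k$ be the length of the gap just below the $k$-th largest element of $A$, that is, the number of consecutive positive integers missing from $A$ there. Then $A\mapsto(g_1,\dots,g_m)$ is a bijection onto $\mathbb Z_{\ge0}^m$, and $\operatorname{inv}A=\sum_k k\,g_k$. So the sum equals $\prod_{k=1}^m(1-e^{-tk})^{-1}$. Its logarithm is at most

$$
\sum_{k,r\ge1}\frac{e^{-tkr}}{r}
=\sum_{r\ge1}\frac{1}{r(e^{tr}-1)}
\le\sum_{r\ge1}\frac1{tr^2}
=\frac{\pi^2}{6t}. \qquad ∎
$$

*Proof of Theorem 1.* Let $\Gamma$ range over the multicurves counted by $N_X(L,K)$. By Lemma 2, summed over the components, $|A_e|\le 4L/s$ for every door $e$. By Lemma 4, $\sum_e\operatorname{inv}A_e\le K$. By Lemma 3, different multicurves give different families $(A_e)$. So for every $t>0$, Lemma 5 gives

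$$
e^{-tK}N_X(L,K)
\le\sum_\Gamma\prod_e e^{-t\operatorname{inv}A_e}
\le\Bigg(\sum_{|A|\le 4L/s}e^{-t\operatorname{inv}A}\Bigg)^{6n}
\le\Big(1+\frac{4L}{s}\Big)^{6n}e^{\pi^2n/t}.
$$

If $K>0$, take $t=\pi\sqrt{n/K}$, so that $tK+\pi^2n/t=2\pi\sqrt{nK}$. If $K=0$, let $t\to\infty$. ∎

Taking $K=\varepsilon L^2$ recovers the entropy bounds of [P, Corollary 1.3]:

$$
\limsup_{L\to\infty}\frac{\log N_X(L,\varepsilon L^2)}{L}\le 2\pi\sqrt{n\varepsilon}.
$$
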